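\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NL}{\mathcal{N}}

\title[Small equivariant wave maps]
{A short proof of global existence for small equivariant wave maps
on rotationally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D'Ancona and Zhang on global
equivariant wave maps from admissible manifolds, with small data in the
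critical space $H^{\frac n2}$. In the variable $y=r+\log r$ the critical
norm controls the norm of a Sobolev algebra on the line. The nonlinear
term therefore acts as a small inverse square potential, and a weighted
$L^2$ estimate closes the iteration. The argument needs no dispersive
estimate, uses fewer assumptions on the metric, and gives unconditional
uniqueness at the critical regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given Riemannian manifolds $M^n$ and $N^\ell$, a \emph{wave map} is a map
$U:\R\times M^n\to N^\ell$ at which the action
$\int(|\partial_tU|^2-|\nabla U|^2)$ is stationary. The regularity singled
out by scaling for the Cauchy problem is
$H^{\frac n2}\times H^{\frac n2-1}$. For $M^n=\R^n$, small data of this
regularity give global solutions: see \cite{STZ} for equivariant maps, and
\cite{Tao,Tataru} with their references for general ones. On a curved
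base, small data results without symmetry are available for perturbations
of $\R^4$ \cite{Lawrie} and for $\mathbb H^n$, $n\ge4$ \cite{LOS}. For
equivariant maps, D'Ancona and Zhang \cite{DZ} treated the following class,
which contains $\R^n$, $\mathbb H^n$ and suitable perturbations of both.

\begin{definition}[Admissible manifolds \cite{DZ}]\label{def:adm}
Let $n\ge3$ and let $M^n$ have the metric
$dr^2+h(r)^2d\omega^2_{\mathbb S^{n-1}}$, where $h$ is smooth and odd and
$h'(0)=1$. Write $H=h^{\frac{1-n}2}(h^{\frac{n-1}2})''$. The manifold is
\emph{admissible} if there are constants $h_\infty\ge0$ and $c,\delta_0>0$
for which
\begin{enumerate}[noitemsep,label=\textit{(\roman*)}]
\item $H=h_\infty+O(r^{-2})$ as $r\to\infty$;
\item $H^{(j)}=O(r^{-1})$ and $(h^{-\frac12})^{(j)}=O(r^{-\frac12-j})$ as
$r\to\infty$, for $1\le j\le[\frac{n-1}2]$;
\item $h\ge cr$ and $P\ge0\ge P'$ on $(0,\infty)$, where
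$P=r(H-h_\infty)+\frac{1-\delta_0}{4r}$.
\end{enumerate}
\end{definition}

Let the target have the metric
$d\phi^2+g(\phi)^2d\chi^2_{\mathbb S^{\ell-1}}$, with $g$ smooth and odd on
$\R$ and $g'(0)=1$. Fix a harmonic polynomial map
$\chi:\mathbb S^{n-1}\to\mathbb S^{\ell-1}$ of degree $k\ge1$, and put
$\bar\ell=k(k+n-2)$. For \emph{equivariant} maps
$U=(\phi(t,r),\chi(\omega))$ the Cauchy problem reads
\begin{equation}\label{eq:wm}
  \phi_{tt}-\phi_{rr}-(n-1)\frac{h'}h\phi_r
  +\frac{\bar\ell}{h^2}g(\phi)g'(\phi)=0,
  \qquad (\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1).
\end{equation}
We understand the equation in the sense of distributions on $r>0$.

The Sobolev norms of $\phi$ are those of the map it represents. In normal
coordinates on the target this map is $\phi\chi:M^n\to\R^\ell$, and we set
\[
  \|\phi\|_{H^\sigma}=\|(1-\Delta_M)^{\frac\sigma2}(\phi\chi)\|_{L^2(M^n)};
\]
likewise $|D_M|=(-\Delta_M)^{\frac12}$ acts on $\phi\chi$. Finally, let
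\begin{equation}\label{eq:pq}
  m=n+2k,\quad
  p=\frac{4(m+1)}{m+3},\quad
  q=\frac{4m(m+1)}{2m^2-m-5},\quad
  w=r^k\Bigl(\frac rh\Bigr)^{\frac{n-1}2},
\end{equation}
and $\|\phi\|_{H^\sigma_q(w)}=\|\phi/w\|_{H^\sigma_q(\R^m)}$. We prove the
main theorem of \cite{DZ}, with a stronger uniqueness statement.

\begin{theorem}[Global existence for small critical data]\label{the:main}
Let $n\ge3$, $k\ge1$, and let $M^n$ be admissible.

If $h_\infty>0$ and
$\|\phi_0\|_{H^{\frac n2}}+\|\phi_1\|_{H^{\frac n2-1}}$ is small enough,
then \eqref{eq:wm} has a global solution
\[
  \phi\in L^\infty H^{\frac n2}\cap CH^{\frac n2}
  \cap L^pH^{\frac{n-1}2}_q(w).
\]
It is the only solution in $CH^{\frac n2}$.

If $h_\infty=0$ and
$\||D_M|^{\frac12}\phi_0\|_{H^{\frac{n-1}2}}
+\||D_M|^{-\frac12}\phi_1\|_{H^{\frac{n-1}2}}$ is small enough, then
\eqref{eq:wm} has a global solution with
\[
  |D_M|^{\frac12}\phi\in L^\infty H^{\frac{n-1}2}\cap CH^{\frac{n-1}2},
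  \qquad \phi\in L^pH^{\frac{n-1}2}_q(w).
\]
It is the only solution with $|D_M|^{\frac12}\phi\in CH^{\frac{n-1}2}$.
\end{theorem}

\begin{remark}[The norms]\label{rem:norms}
In \cite{DZ} the Sobolev norm of the map is identified with two others: the
flat norm of $\phi/w$ on $\R^m$, in which the proof there is carried out,
and the norm of $\phi$ as a scalar function on $M^n$. The first
identification is confirmed in Proposition \ref{pro:flat}. The second fails
at the critical exponent. Our solution does belong to the scalar spaces as
well, but the existence statement is false if the data are only assumed
small in the scalar norms; see Remark \ref{rem:scalar}.
\end{remark}

\begin{remark}[Uniqueness and assumptions]
Unconditional uniqueness in the critical space was conjectured in
\cite{DZ}, by analogy with the flat result \cite{MP}, and was obtained
there with $\frac1{m+1}$ additional derivatives. Our proof of Theorem
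\ref{the:main} does not use the condition $P'\le0$, and from (ii) it uses
only that the $H^{(j)}$ are bounded at infinity.
\end{remark}

\begin{remark}[The method]
The proof in \cite{DZ} passes from smoothing estimates to Strichartz
estimates, and handles the nonlinearity in mixed Lebesgue norms by
fractional Leibniz rules and weighted radial embeddings. We stay in
weighted $L^2$ spaces. In the variable $y=r+\log r$ these are all weighted
copies of the algebra $H^{\frac{n-1}2}(\R)$, so the nonlinear estimate is a
single product in this algebra. The smoothing estimate comes from
Gronwall's lemma, and the $L^pH^{\frac{n-1}2}_q$ bound follows from it by
an inequality at fixed time. Besides textbook facts (Hardy's and Sobolev's
inequalities, complex interpolation, finite speed of propagation) we quote
two classical results, stated as (M) and (A) in Section \ref{sec:red}.
\end{remark}

\begin{remark}[Earlier work]
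The reduction to $\R^m$ is that of \cite{STZ,DZ}. Resolvent bounds with the
weight $|x|^{-1}$ for potentials of critical decay go back to \cite{BPST}.
The energy function in our proof of such a bound is a standard device in
one dimension; see for instance \cite{GS}. The passage to the wave flow is
Kato's argument \cite{Kato}, as adapted to $\sqrt L$ in \cite{DAncona}.
Weighted $L^2$ estimates were combined with radial Sobolev inequalities in
\cite{HWY,HJLW} to solve wave equations with derivative nonlinearities, and
in \cite{HJLW} to prove unconditional uniqueness; this is the closest
precedent for our scheme. Radial Strichartz estimates were derived from
weighted ones in \cite{Vilela,HK}. The logarithmic variable is the
classical one for conical singularities, and one-dimensional descriptions
of radial Sobolev norms of integer order are in \cite{FSM,Glogic,Ost}.
\end{remark}

Section \ref{sec:red} contains the reduction to $\R^m$ and two lemmas on
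norms. The linear estimate is proved in Section \ref{sec:smoo}, and the
reduced equation is solved in Section \ref{sec:fix}. In Section
\ref{sec:wm} we read off Theorem \ref{the:main} and justify Remark
\ref{rem:norms}.

\section{Reduction to a perturbed equation and weighted norms}
\label{sec:red}

From now on $s=\frac{n-1}2\ge1$. Note that $m\ge5$. Functions on $\R^m$ are
radial, $r=|x|$, and $\|\cdot\|$ is the $L^2$ norm on $\R^m$ or on
$(0,\infty)$, according to the context. Set
\[
  \phi=w\psi,\qquad u=h^s\phi=r^{\frac{m-1}2}\psi .
\]
Up to constant factors, the correspondences
$\phi\chi\leftrightarrow\psi\leftrightarrow u$ preserve the $L^2$ norms.
They turn $-\Delta_M$ into $L=-\Delta+V$ on $\R^m$ and into
$-\partial_r^2+h_\infty+Q$ on $(0,\infty)$, where
\[
  Q=H-h_\infty+\frac{\bar\ell}{h^2},\qquad
  V=h_\infty+Q-\frac{(m-1)(m-3)}{4r^2}.
\]
Thus \eqref{eq:wm} becomes
\begin{equation}\label{eq:red}
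  \psi_{tt}+L\psi=\NL(\psi):=-\frac{G(w\psi)}{wh^2},\qquad
  (\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1),
\end{equation}
where $G(\phi)=\bar\ell\,(g(\phi)g'(\phi)-\phi)$ satisfies $G(0)=G'(0)=0$.

We collect what is needed about the coefficients. By (i), $P\ge0$ and
$h\ge cr$,
\begin{equation}\label{eq:Q}
  -\tfrac{1-\delta}4\le r^2Q(r)\le C,\qquad \delta=\min(\delta_0,1).
\end{equation}
The function $\mu=sh'/h$ solves $\mu'=H-\mu^2$. Since $H$ is bounded on
$[1,\infty)$, we have $\mu'\le-\mu^2/2$ wherever $|\mu|$ is large. Hence
$\mu$ is bounded above there, and also below, because otherwise it would
blow up at a finite $r$. Differentiating the equation for $\mu$ and using
(ii), we get
\begin{equation}\label{eq:logh}
  (\log h)^{(j)}\ \text{is bounded on $[1,\infty)$ for }1\le j\le[s]+1.
\end{equation}
Since $h/r$ is smooth, even and equal to $1$ at the origin, the singular
terms in $V$ cancel and $V$ is smooth on $\R^m$. By (i), (ii) and
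\eqref{eq:logh}, its derivatives of order at most $[s]$ are bounded. So $L$
is selfadjoint on the radial part of $H^2(\R^m)$. Radial test functions
form a core, and they correspond to test functions on $M^n$ because
$r^k\chi$ is a polynomial. Hence $L$ is unitarily equivalent to the
restriction of $-\Delta_M$ to the maps $\phi\chi$.

Hardy's inequality $\|u/r\|\le2\|u'\|$ and \eqref{eq:Q} show that $L$ is
positive and that, with $\Omega=L^{\frac12}$,
$\Lambda=(h_\infty-\Delta)^{\frac12}$ and $u=r^{\frac{m-1}2}f$,
\begin{equation}\label{eq:form}
  \|f/r\|^2\lesssim\|u'\|^2+h_\infty\|u\|^2
  \simeq\|\Omega f\|^2\simeq\|\Lambda f\|^2.
\end{equation}
Extend $u$ by zero to $\R$. Interpolation with $L^2$ and duality give
\begin{equation}\label{eq:half}
  \|\Omega^{\pm\frac12}f\|\simeq\|\Lambda^{\pm\frac12}f\|,\qquad
  \|r^{-\frac12}u\|+\|u\|_{\dot H^{\frac12}(\R)}
  \lesssim\|\Omega^{\frac12}f\|.
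\end{equation}
For $\sigma\ge0$ we use the spaces of radial functions with norms
\[
  \|f\|_{E^\sigma_\pm}=\|\Omega^{\pm\frac12}\bra\Omega^\sigma f\|,\qquad
  \|f\|_{X^\sigma_b}=\|r^b\bra D^\sigma f\|,
\]
where $\bra\Omega=(1+L)^{\frac12}$ and $\bra D=(1-\Delta)^{\frac12}$. The
superscript is omitted when $\sigma=s$.

Let $Z$ be $L^q(\R^m)$, or $L^2(\R^m,r^{2b}dx)$ with $|b|<\frac m2$, and
let $Z^\sigma=\bra D^{-\sigma}Z$. We recall Mikhlin's theorem, in the
version with power weights \cite{KW}:
\begin{itemize}
\item[(M)] \emph{The norm of a Fourier multiplier $a(D)$ on $Z$ is at most
a constant times
$\max_{|\alpha|\le m+2}\sup_\xi|\xi|^{|\alpha|}|\partial^\alpha a(\xi)|$.}
\end{itemize}
It follows that
$\|f\|_{Z^j}\simeq\sum_{|\alpha|\le j}\|\partial^\alpha f\|_Z$ for integers
$j\ge0$. It also follows that the norm of $\bra D^{i\tau}$ on $Z$ grows
polynomially in $\tau$, so the $Z^\sigma$ form a complex interpolation
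scale. The same is true of the $E^\sigma_\pm$, by the spectral theorem.

Fix $J=\lceil\frac n4\rceil$, so that $s<\frac n2\le2J\le[s]+2$.

\begin{lemma}\label{lem:ell}
For $f\in Z$ we have $\|f\|_{Z^{2J}}\simeq\sum_{j=0}^J\|L^jf\|_Z$.
Moreover
\begin{equation}\label{eq:emb}
  \|f\|_{X_{-1/2}}\lesssim\|f\|_{E_+}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j<J$ we have $2j\le[s]$, so multiplication by $V$ is bounded on
$Z^{2j}$. As $(1-\Delta)f=f+Lf-Vf$, this gives
$\|f\|_{Z^{2j+2}}\simeq\|f\|_{Z^{2j}}+\|Lf\|_{Z^{2j}}$, and the first claim
follows by induction. The embedding $E^\sigma_+\subset X^\sigma_{-1/2}$
holds for $\sigma=0$ by \eqref{eq:half}. Applying this to each $L^jf$ we
obtain it for $\sigma=2J$, and by interpolation for $\sigma=s$.
\end{proof}

The change of variable $y=r+\log r$ maps $(0,\infty)$ onto $\R$, and
$\partial_y=\frac r{1+r}\partial_r$. All $y$-derivatives of positive order
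of $\log r$ and $\log(1+r)$ are bounded, being polynomials in
$(1+r)^{-1}$. We regard radial functions as functions of $y$ and put
\[
  \A=H^s(\R_y),\qquad \kappa=r^{k+\frac12}(1+r)^{s-\frac12}.
\]
Since $s>\frac12$, the following holds \cite[Chapters 4 and 5]{RS}:
\begin{itemize}
\item[(A)] \emph{$\A$ is a Banach algebra embedded in $L^\infty$. If $\Phi$
is smooth and $\Phi(0)=0$, then $\|\Phi(v)\|_\A\le C_\Phi\|v\|_\A$ for all
real $v$ with $\|v\|_\A\le1$.}
\end{itemize}

\begin{lemma}\label{lem:line}
For $|b|\le1$ the map $f\mapsto r^b\kappa f$ is an isomorphism of $X_b$
onto $\A$.
\end{lemma}

\begin{proof}
Let $\theta\in\{0,\pm\frac12\}$ be such that $j=s+\theta$ is an integer.
Put $\beta=b+\theta$ and $\lambda=dy/dr=1+1/r$. Since
$\frac m2=s+k+\frac12$, we have $|\beta|<\frac m2$ and $\beta-j>-\frac m2$.
For radial Schwartz functions,
\[
  \|f\|_{X^j_\beta}\simeq\sum_{i\le j}\|r^\beta\nabla^if\|
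  \simeq\sum_{i\le j}\|r^\beta\lambda^{j-i}\partial_r^if\|.
\]
In the second equivalence, $\lesssim$ follows from
$|\nabla^if|\lesssim\sum_{l\le i}r^{l-i}|\partial_r^lf|$. The converse
follows from $|\partial_r^if|\le|\nabla^if|$ and repeated use of Hardy's
inequality $\|r^{\gamma-1}F\|\lesssim\|r^\gamma\nabla F\|$, valid for
$\gamma-1>-\frac m2$.

Now $\lambda^{-i}\partial_r^i$ equals $\partial_y^i$ plus lower order terms
with bounded coefficients, and the radial measure is
$r^{m-1}\lambda^{-1}dy$. So the last sum is equivalent to
$\sum_{i\le j}\|\nu\,\partial_y^if\|_{L^2(dy)}$, where
\[
  \nu=r^{\beta+\frac{m-1}2}\lambda^{j-\frac12}=r^b(1+r)^\theta\kappa .
\]
The derivatives of $\log\nu$ are bounded, so this is equivalent to
$\|\nu f\|_{H^j(\R_y)}$. By density, $f\mapsto\nu f$ is an isomorphism of
$X^j_\beta$ onto $H^j(\R_y)$. If $n$ is odd, $\theta=0$ and we are done.

If $n$ is even, consider for $|\Re z|\le\frac12$ the operators
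\[
  T_z=\bra{\partial_y}^{s+z}\;r^b(1+r)^z\kappa\;\bra D^{-s-z}\;r^{-b-z}
\]
from radial $L^2(\R^m)$ to $L^2(\R_y)$. Tested on smooth functions with
compact support in $0<r<\infty$, both $T_z$ and $T_z^{-1}$ are analytic in
$z$ and of polynomial growth. We have just shown that they are bounded for
$z=\pm\frac12$. They are then bounded on the lines $\Re z=\pm\frac12$, with
polynomially growing norms, because $\bra D^{i\tau}$ has such bounds on
$X^0_\beta$, and $(1+r)^{i\tau}$ on $H^j(\R_y)$. By the three lines theorem
$T_0$ and $T_0^{-1}$ are bounded, which is the claim.
\end{proof}

\section{Smoothing estimates for the perturbed equation}\label{sec:smoo}

We start with the resolvent. Only \eqref{eq:Q} is needed here.

\begin{lemma}\label{lem:res}
If $f,rf\in L^2$, then $\|r^{-1}(L-z)^{-1}f\|\lesssim\|rf\|$ uniformly in
$z\in\mathbb C\setminus\R$.
\end{lemma}

\begin{proof}
Let $v=r^{\frac{m-1}2}f$, $u=r^{\frac{m-1}2}(L-z)^{-1}f$ and
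$\zeta=z-h_\infty$. Then $u\in H^2(0,\infty)$ and $u(0)=0$, by Hardy's
inequalities in dimension $m\ge5$, and
\[
  -u''+Qu-\zeta u=v.
\]
Put $B=\|rv\|\,\|u/r\|$. It suffices to prove that
$\|u/r\|^2\lesssim B+\|rv\|^2$. Multiplying the equation by $\bar u$ and
using \eqref{eq:Q} with Hardy's inequality, we find
\begin{equation}\label{eq:basic}
  \delta\|u'\|^2\le\Re\zeta\,\|u\|^2+B,\qquad |\Im\zeta|\,\|u\|^2\le B.
\end{equation}
If $\Re\zeta\le|\Im\zeta|$, then $\|u/r\|^2\le4\|u'\|^2\le8B/\delta$.
Otherwise, since \eqref{eq:Q} and the desired estimate are invariant under
dilations, we may assume that $\zeta=1+i\epsilon$ with $|\epsilon|<1$.

Let $\mathcal E=|u|^2+|u'|^2$. Then $\mathcal E\to0$ at infinity,
$|\epsilon|\int\mathcal E\lesssim B$ by \eqref{eq:basic}, and
\[
  |\mathcal E'|=2\bigl|\Re\bigl[\bar u'\bigl((Q-i\epsilon)u-v\bigr)\bigr]\bigr|
  \le|Q|\mathcal E+|\epsilon|\mathcal E+2|v|\mathcal E^{\frac12}.
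\]
Fix $\eta=\sqrt{\delta/8}$ and let $S=\sup_{r\ge\eta}\mathcal E$. We have
$\int_\eta^\infty|Q|\lesssim1$ and $\int_\eta^\infty|v|\lesssim\|rv\|$.
Gronwall's lemma, applied from infinity, gives
$S\lesssim B+S^{\frac12}\|rv\|$. Therefore
\[
  \int_\eta^\infty\frac{|u|^2}{r^2}\,dr\le\frac S\eta\lesssim B+\|rv\|^2 .
\]
On $(0,\eta)$ we multiply the equation by $\bar u$ once more. Hardy's
inequality holds on this interval with the same constant, since $u(0)=0$,
and so
\[
  \Bigl(\frac\delta4-\eta^2\Bigr)\int_0^\eta\frac{|u|^2}{r^2}\,dr
  \le\int_0^\eta\bigl(|u'|^2+(Q-1)|u|^2\bigr)dr\le B+S.
\]
The two bounds together prove the lemma.
\end{proof}

The next inequality takes the place of Strichartz estimates. The exponents
\eqref{eq:pq} satisfy
\begin{equation}\label{eq:exp}
  \frac1p+\frac mq=\frac{m-1}2,\qquad 2<q\le p,
\end{equation}
where $q\le p$ amounts to $(m-5)(m+1)\ge0$.

\begin{lemma}\label{lem:gn}
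For radial $f$ we have
$\|f\|_{L^q}\lesssim\|f/r\|^{\frac2p}\,\|\Omega^{\frac12}f\|^{1-\frac2p}$.
\end{lemma}

\begin{proof}
Let $u=r^{\frac{m-1}2}f$ and, for $j\in\mathbb Z$, let $u_j(r)=u(2^jr)$ on
$I=(1,2)$. Put $A_j=2^{-j/2}\|u_j\|_{L^2(I)}$ and
$B_j=\|u_j\|_{H^{1/2}(I)}$. Then $\sum A_j^2\simeq\|f/r\|^2$. The seminorm
$\iint|u(r)-u(r')|^2|r-r'|^{-2}dr\,dr'$ is dilation invariant, so
\eqref{eq:half} gives $\sum B_j^2\lesssim\|\Omega^{\frac12}f\|^2$. Since
$q\le p$, we have $H^{\frac12-\frac1p}(I)\subset L^q(I)$, and interpolation
between $L^2(I)$ and $H^{\frac12}(I)$ yields
\[
  2^{-j/p}\|u_j\|_{L^q(I)}\lesssim A_j^{\frac2p}B_j^{1-\frac2p}.
\]
By \eqref{eq:exp}, $\|f\|_{L^q}$ is comparable to the $\ell^q$ norm of the
left side. This is at most its $\ell^2$ norm, and H\"older's inequality
finishes the proof.
\end{proof}

\begin{theorem}\label{the:lin}
Let $0\le\sigma\le2J$. For radial $\psi_0,\psi_1,F$, the solution
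\[
  \psi(t)=\cos(t\Omega)\psi_0+\frac{\sin(t\Omega)}\Omega\psi_1
  +\int_0^t\frac{\sin((t-t')\Omega)}\Omega F(t')\,dt'
\]
of $\psi_{tt}+L\psi=F$ satisfies
\begin{multline}\label{eq:lin}
  \|\psi\|_{L^\infty E^\sigma_+}+\|\psi_t\|_{L^\infty E^\sigma_-}
  +\|\psi\|_{L^2X^\sigma_{-1}}+\|\psi\|_{L^pH^\sigma_q}\\
  \lesssim\|\psi_0\|_{E^\sigma_+}+\|\psi_1\|_{E^\sigma_-}
  +\|F\|_{L^2X^\sigma_1}.
\end{multline}
If the right side is finite, $(\psi,\psi_t)$ is continuous with values in
$E^\sigma_+\times E^\sigma_-$.
\end{theorem}

\begin{proof}
By density we may assume that the data are spectrally localized in a
compact subset of $(0,\infty)$, and that $F$ is a step function in time,
with bounded support and values in the Schwartz class. Continuity is clear
for such data and passes to uniform limits.

\emph{The case $\sigma=0$.} For nonreal $\tau$ let
$R(\tau)=\Omega^{-1}(\Omega-\tau)^{-1}$. We claim that
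\begin{equation}\label{eq:R}
  \|r^{-1}R(\tau)f\|\lesssim\|rf\|.
\end{equation}
If $\Re\tau\le0$, then \eqref{eq:form} and its dual give
\[
  \|r^{-1}R(\tau)f\|\lesssim\|(\Omega-\tau)^{-1}f\|
  \le\|\Omega^{-1}f\|\lesssim\|rf\|.
\]
If $\Re\tau>0$, write $R(\tau)=2(L-\tau^2)^{-1}-R(-\tau)$ and use Lemma
\ref{lem:res}.

Let $KF(t)=\int_{-\infty}^t\Omega^{-1}e^{-i(t-t')\Omega}F(t')\,dt'$. For
$\Im\tau>0$,
\[
  \int e^{i\tau t}KF(t)\,dt=-iR(\tau)\int e^{i\tau t}F(t)\,dt.
\]
We apply \eqref{eq:R} and Plancherel's theorem on the line
$\Im\tau=\epsilon$, and let $\epsilon\to0$, to obtain
\begin{equation}\label{eq:K}
  \|r^{-1}KF\|_{L^2L^2}\lesssim\|rF\|_{L^2L^2}.
\end{equation}
Consequently
\begin{equation}\label{eq:TT}
  \Bigl\|\int\Omega^{-\frac12}e^{it\Omega}F(t)\,dt\Bigr\|^2
  =2\Re\int\bigl(KF(t),F(t)\bigr)_{L^2}\,dt\lesssim\|rF\|_{L^2L^2}^2,
\end{equation}
and by duality
$\|r^{-1}e^{-it\Omega}f\|_{L^2L^2}\lesssim\|\Omega^{\frac12}f\|$. These
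three estimates persist under complex conjugation and time reversal. They
bound the first three norms in \eqref{eq:lin}: one cuts $F$ off to a half
line in \eqref{eq:K}, and to the interval between $0$ and $t$ in
\eqref{eq:TT}. For the fourth norm, Lemma \ref{lem:gn} gives
\[
  \|\psi\|_{L^pL^q}^p\lesssim
  \|\psi/r\|_{L^2L^2}^2\,\|\psi\|_{L^\infty E^0_+}^{p-2}.
\]

\emph{The general case.} The function $L^j\psi$ is the solution with data
$L^j\psi_0$, $L^j\psi_1$ and source $L^jF$. Apply the case $\sigma=0$ to it
and sum over $0\le j\le J$. By Lemma \ref{lem:ell} this is \eqref{eq:lin}
for $\sigma=2J$. The intermediate values follow by complex interpolation,
performed at each fixed $t$ for the first two norms.
\end{proof}

\section{The fixed point argument}\label{sec:fix}

Let $\psi,\tilde\psi$ be real, and put $\phi=w\psi$,
$\tilde\phi=w\tilde\psi$ and $\rho=r/h$. Then
\begin{equation}\label{eq:a}
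  \NL(\psi)-\NL(\tilde\psi)=\frac a{r^2}(\psi-\tilde\psi),\qquad
  a=-\rho^2\int_0^1G'\bigl(\tau\phi+(1-\tau)\tilde\phi\bigr)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:nl}
We have $\|w\psi\|_\A\lesssim\|\psi\|_{E_+}$. If $\psi,\tilde\psi$ have
norm at most $\varepsilon$ in $E_+$, and $\varepsilon$ is small, then
$\|a\|_\A\lesssim\varepsilon$ and
\[
  \|\NL(\psi)-\NL(\tilde\psi)\|_{X_1}
  \lesssim\varepsilon\|\psi-\tilde\psi\|_{X_{-1}}.
\]
\end{lemma}

\begin{proof}
The function $\rho$ is bounded, and it is smooth and positive up to $r=0$.
By \eqref{eq:logh}, the $y$-derivatives of $\log\rho$ of orders
$1,\dots,[s]+1$ are bounded. Hence $\rho^2$ and $\rho^s(1+r)^{\frac12-s}$
are bounded together with their $y$-derivatives up to order $[s]+1$, and so
they are multipliers of $\A$. Since
\[
  w\psi=\rho^s(1+r)^{\frac12-s}\cdot r^{-\frac12}\kappa\psi,
\]
Lemma \ref{lem:line} and \eqref{eq:emb} give
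$\|w\psi\|_\A\lesssim\|\psi\|_{X_{-1/2}}\lesssim\|\psi\|_{E_+}$. As
$G'(0)=0$, (A) then gives $\|a\|_\A\lesssim\varepsilon$. Finally, by Lemma
\ref{lem:line} and (A),
\[
  \|r^{-2}af\|_{X_1}\simeq\|a\cdot r^{-1}\kappa f\|_\A
  \lesssim\|a\|_\A\|f\|_{X_{-1}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{the:red}
If $\psi_0,\psi_1$ are real and $\|\psi_0\|_{E_+}+\|\psi_1\|_{E_-}$ is
small enough, then \eqref{eq:red} has a global solution
$\psi\in L^\infty E_+\cap CE_+\cap L^pH^s_q$. On any time interval
$I\ni0$, it is the only solution in $C(I;E_+)$.
\end{theorem}

\begin{proof}
Consider the closed ball of radius $\varepsilon$ in the space of real
functions in $L^\infty E_+\cap CE_+\cap L^2X_{-1}$. To $\psi$ in this ball
assign the solution of the linear equation with data $\psi_0,\psi_1$ and
source $\NL(\psi)$. By Theorem \ref{the:lin} with $\sigma=s$, Lemma
\ref{lem:nl} and $\NL(0)=0$, this map has Lipschitz constant at most
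$C\varepsilon$, and the image of $0$ has norm at most
$C(\|\psi_0\|_{E_+}+\|\psi_1\|_{E_-})$. Fix $\varepsilon$ small, and then
take the data small. The map is a contraction of the ball into itself, and
its fixed point $\psi$ solves \eqref{eq:red}. Since
$\NL(\psi)\in L^2X_1$, Theorem \ref{the:lin} also gives
$\psi\in L^pH^s_q$.

Let $\tilde\psi\in C(I;E_+)$ be another solution, and let
$d=\psi-\tilde\psi$. By \eqref{eq:form}, $\nabla d$ and $d/r$ belong to
$C(I;L^2)$. By Lemma \ref{lem:nl}, $w\psi$ and $w\tilde\psi$ belong to
$C(I;L^\infty)$, so the function $a$ in \eqref{eq:a} is bounded on compact
time intervals. The equation
\[
  d_{tt}+Ld=r^{-2}ad
\]
holds for $r>0$, and hence on all of $\R^m$, because a point has zero $H^1$
capacity. The linear Cauchy problem with the smooth potential $V$ has at
most one distributional solution, so $d$ is given by the formula of Theorem
\ref{the:lin} with zero data.

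Suppose that $d=0$ on $[0,t_0]$, where $t_0\ge0$ is not the right endpoint
of $I$. By continuity, $\|\tilde\psi(t)\|_{E_+}\le2\varepsilon$ on
$[0,t_1]$ for some $t_1>t_0$, and so $|a|\lesssim\varepsilon$ there. The
case $\sigma=0$ of \eqref{eq:lin} gives
\[
  \|d/r\|_{L^2(0,t_1;L^2)}\le C\varepsilon\|d/r\|_{L^2(0,t_1;L^2)}<\infty,
\]
with $C$ independent of $\varepsilon$ and $\tilde\psi$. As $\varepsilon$ is
small, $d=0$ on $[0,t_1]$. Thus $d$ vanishes for all $t\ge0$ in $I$, and
negative times are treated in the same way.
\end{proof}

\section{Back to the equivariant wave map equation}\label{sec:wm}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $\phi=w\psi$. Since $L$ is unitarily equivalent to $-\Delta_M$ on the
maps $\phi\chi$, the norm $\|\psi\|_{E_\pm}$ is a constant multiple of
$\||D_M|^{\pm\frac12}\phi\|_{H^s}$. If $h_\infty>0$, then $L\ge h_\infty$,
and this is equivalent to $\|\phi\|_{H^{s\pm\frac12}}$. Also
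$\|\phi\|_{H^s_q(w)}=\|\psi\|_{H^s_q}$ by definition. In both cases,
therefore, the statement is Theorem \ref{the:red}.
\end{proof}

It remains to justify Remark \ref{rem:norms}; what follows is not used in
the proof above. The norms on the right in the next proposition are those
of the reduced problem in \cite{DZ}.

\begin{proposition}\label{pro:flat}
For radial $f$ we have
$\|f\|_{E_\pm}\simeq\|\Lambda^{\pm\frac12}\bra D^sf\|$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:ell} with $Z=L^2$, interpolation and duality give
$\|\bra\Omega^\sigma f\|\simeq\|f\|_{H^\sigma(\R^m)}$ for
$|\sigma|\le\frac n2$. This settles the case $h_\infty>0$. If $h_\infty=0$,
the spectral theorem and \eqref{eq:half} give
\[
  \|f\|_{E_-}\simeq\|\Lambda^{-\frac12}f\|+\|f\|_{H^{\frac n2-1}},\qquad
  \|f\|_{E_+}\simeq\|\Lambda^{\frac12}f\|+\|Lf\|_{H^{\frac n2-2}}.
\]
The flat norms have the same expressions with $-\Delta$ in place of $L$, so
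we only have to estimate $Vf$. By (i), (ii), \eqref{eq:logh} and $h\ge cr$,
we have $\partial^\alpha V=O(\bra x^{-1})$ for $|\alpha|\le[s]$. Hence
\[
  \|Vf\|_{H^{\frac n2-2}}\le\|Vf\|_{H^{[s]}}\lesssim\|f\|_{X_{-1/2}}.
\]
The last norm is controlled by $\|f\|_{E_+}$, by \eqref{eq:emb}, and also
by $\|\Lambda^{\frac12}\bra D^sf\|$, by \eqref{eq:half}.
\end{proof}

\begin{remark}[Scalar norms]\label{rem:scalar}
Letting $\Delta_M$ act on $\phi$ instead of $\phi\chi$ corresponds to
$k=0$. The proof of Proposition \ref{pro:flat} remains valid in that case,
so the scalar norms of $\phi$ are equivalent to the flat norms of $r^k\psi$
on $\R^n$. Moreover
\[
  \||D|^\sigma(r^k\psi)\|_{L^2(\R^n)}\lesssim\||D|^\sigma\psi\|_{L^2(\R^m)},
  \qquad 0\le\sigma\le\lceil\tfrac n2\rceil .
\]
This is clear for $\sigma=0$, follows from the Leibniz rule and Hardy's
inequality for $\sigma=\lceil\frac n2\rceil<\frac m2$, and holds in between
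by interpolation. The solution in Theorem \ref{the:main} is therefore
bounded and continuous in the scalar norm too.

The scalar norms cannot, however, be used in the smallness assumption. Take
$M^3=N^3=\R^3$ and $k=1$, so that \eqref{eq:wm} is linear, $m=5$, $p=q=3$
and $w=r$. Let $\phi_1=0$ and $\phi_0=\varepsilon\varphi$, where $\varphi$
is a radial test function equal to $1$ for $r\le1$. All the scalar norms of
$\phi_0$ in question are $O(\varepsilon)$. By finite speed of propagation,
any solution is given by
\[
  \phi=\varepsilon\,(1-t^2/r^2)\qquad\text{for } 0<t<r<1-t.
\]
Then $|\partial_r(\phi/r)|\ge\varepsilon/(4r^2)$ for $2t\le r\le\frac12$,
so $\|\phi(t)\|_{H^1_3(w)}^3\gtrsim\varepsilon^3/t$ for small $t>0$. Hence
there is no solution in $L^3H^1_3(w)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPST} N.~Burq, F.~Planchon, J.~G.~Stalker and
A.~S.~Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and
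Schr\"odinger equations with potentials of critical decay}, Indiana Univ.
Math. J. \textbf{53} (2004), 1665--1680.

\bibitem{DAncona} P.~D'Ancona, \emph{Kato smoothing and Strichartz
estimates for wave equations with magnetic potentials}, Comm. Math. Phys.
\textbf{335} (2015), 1--16.

\bibitem{DZ} P.~D'Ancona and Q.~Zhang, \emph{Global existence of small
equivariant wave maps on rotationally symmetric manifolds},
arXiv:1505.01611.

\bibitem{FSM} D.~G.~de Figueiredo, E.~M.~dos Santos and O.~H.~Miyagaki,
\emph{Sobolev spaces of symmetric functions and applications}, J. Funct.
Anal. \textbf{261} (2011), 3735--3770.

\bibitem{GS} J.~Galkowski and J.~Shapiro, \emph{Semiclassical resolvent
bounds for weakly decaying potentials}, arXiv:2003.02525.

\bibitem{Glogic} I.~Glogi\'c, \emph{Stable blowup for the supercritical
hyperbolic Yang--Mills equations}, arXiv:2104.01839.

\bibitem{HJLW} K.~Hidano, J.-C.~Jiang, S.~Lee and C.~Wang, \emph{Weighted
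fractional chain rule and nonlinear wave equations with minimal
regularity}, arXiv:1605.06748.

\bibitem{HK} K.~Hidano and Y.~Kurokawa, \emph{Weighted HLS inequalities for
radial functions and Strichartz estimates for wave and Schr\"odinger
equations}, Illinois J. Math. \textbf{52} (2008), 365--388.

\bibitem{HWY} K.~Hidano, C.~Wang and K.~Yokoyama, \emph{The Glassey
conjecture with radially symmetric data}, J. Math. Pures Appl. \textbf{98}
(2012), 518--541.

\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KW} D.~S.~Kurtz and R.~L.~Wheeden, \emph{Results on weighted norm
inequalities for multipliers}, Trans. Amer. Math. Soc. \textbf{255} (1979),
343--362.

\bibitem{Lawrie} A.~Lawrie, \emph{The Cauchy problem for wave maps on a
curved background}, Calc. Var. Partial Differential Equations \textbf{45}
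(2012), 505--548.

\bibitem{LOS} A.~Lawrie, S.-J.~Oh and S.~Shahshahani, \emph{The Cauchy
problem for wave maps on hyperbolic space in dimensions $d\ge4$},
arXiv:1510.04296.

\bibitem{MP} N.~Masmoudi and F.~Planchon, \emph{Unconditional
well-posedness for wave maps}, J. Hyperbolic Differ. Equ. \textbf{9}
(2012), 223--237.

\bibitem{Ost} M.~Ostermann, \emph{A characterization of the subspace of
radially symmetric functions in Sobolev spaces}, arXiv:2209.02286.

\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional
order, Nemytskij operators, and nonlinear partial differential equations},
de Gruyter, Berlin, 1996.

\bibitem{STZ} J.~Shatah and A.~S.~Tahvildar-Zadeh, \emph{On the Cauchy
problem for equivariant wave maps}, Comm. Pure Appl. Math. \textbf{47}
(1994), 719--754.

\bibitem{Tao} T.~Tao, \emph{Global regularity of wave maps II. Small energy
in two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.

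\bibitem{Tataru} D.~Tataru, \emph{Rough solutions for the wave maps
equation}, Amer. J. Math. \textbf{127} (2005), 293--377.

\bibitem{Vilela} M.~C.~Vilela, \emph{Regularity of solutions to the free
Schr\"odinger equation with radial initial data}, Illinois J. Math.
\textbf{45} (2001), 361--370.

\end{thebibliography}

\end{document}
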